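# A short proof of the Sarnak–Wigman theorem on the topology and nesting of random nodal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarnak and Wigman showed that the topologies and nestings of the nodal components of a random band-limited function obey universal laws and that no mass escapes to infinity. Together with Canzani and Sarnak, they showed that every possible type is charged. We give a short proof of all of this, for every band and every dimension $n\ge2$. It uses no earlier result on counting nodal components.

## 1. The theorem

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$. Let $\phi_j$ be a real orthonormal basis of eigenfunctions, $\Delta\phi_j+t_j^2\phi_j=0$. Fix $\alpha\in[0,1]$. Put $T'=\alpha T$ if $\alpha<1$. If $\alpha=1$, put $T'=T-\eta(T)$, where $\eta\to\infty$ and $\eta=o(T)$. The band-limited function is
$$f=\sum_{T'\le t_j\le T}c_j\phi_j,\qquad c_j\text{ independent standard Gaussians}.$$

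Let $\mathcal C$ be the set of components of $Z(f)=f^{-1}(0)$, and $\Omega$ the set of nodal domains, that is, components of $M\setminus Z(f)$. The *nesting graph* has vertex set $\Omega$ and edge set $\mathcal C$. If deleting an edge $\gamma$ leaves two pieces of different sizes, the smaller piece, rooted at its endpoint of $\gamma$, is the *end* $e(\gamma)$. Writing $[\,\cdot\,]$ for diffeomorphism type, set
$$\mu_{\mathcal C(f)}=\frac1{|\mathcal C|}\sum_{\gamma}\delta_{[\gamma]},\qquad \mu_{\Omega(f)}=\frac1{|\Omega|}\sum_{D}\delta_{[\bar D]},\qquad \mu_{X(f)}=\frac1{|\mathcal C|}\sum_{\gamma}\delta_{e(\gamma)}.$$
Edges with no end are omitted from the last sum.

Let $\mathcal H$ be the set of types of closed connected hypersurfaces in $\mathbb R^n$. Let $\mathcal B$ be the set of types of compact connected smooth domains in $\mathbb R^n$, and $\mathcal T$ the set of finite rooted trees. All three sets are countable.

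**Theorem.** *There are probability measures $\mu_{\mathcal C},\mu_\Omega,\mu_X$ on $\mathcal H,\mathcal B,\mathcal T$, depending only on $n$ and $\alpha$, with the following properties.*

**(a)** *As $T\to\infty$, the measures $\mu_{\mathcal C(f)},\mu_{\Omega(f)},\mu_{X(f)}$ converge to them in total variation, in probability. In particular, no mass escapes to infinity.*

**(b)** *$\mu_{\mathcal C}$ charges every point of $\mathcal H$, and $\mu_X$ charges every point of $\mathcal T$. If $\alpha<1$ or $n=2$, then $\mu_\Omega$ charges every point of $\mathcal B$.*

**(c)** *The total Betti number has finite mean under $\mu_{\mathcal C}$. The number of boundary components has mean at most $2$ under $\mu_\Omega$.*

This contains Theorems 1.1–1.4 of the announcement [SW1] and the main theorem of the full paper [SW2]. Like those papers, we make no claim that $\mu_\Omega$ has full support when $\alpha=1$ and $n\ge3$.

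### Previous proofs

The simplest complete proof I know of is that of [SW2] and [CS], built on the method of Nazarov and Sodin [NS]. It has three stages.

- The limits are constructed using integral-geometric sandwiches, the ergodic theorem, a coupling with a Euclidean field, and a gluing argument.
- Escape of mass is excluded using quantitative gradient and curvature bounds and Cheeger's finiteness theorem.
- For $\alpha=1$, trees are realized by resolving the singularities of a chessboard of cubes, in [SW2] for $n=2$ and in [CS] for $n\ge3$.

### What is new

The contribution is the proof, which rests on three simplifications.

1. One elementary inequality (Lemma 2) controls both tiny and long nodal domains.
2. This allows domains to be counted by integrating the reciprocal of their volume. The limit, formula (6), is countably additive by its form, so escape of mass needs no separate argument. None of the tools listed in the first two stages above is used.
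3. One planar diagram, rotated about an axis, realizes any given tree in all dimensions. Only signs are checked, and the shape of the resolved singularities is never analysed.

Several ideas are borrowed. The expression $\mathbb E[1/\mathrm{volume}]$ for the total intensity is noted in [NS, §1.1.3], and negative moments of $|f|$ and $|\nabla f|$ are used in that paper too. Viewing a wave from a random point is the approach of [I], [ABL] and [G], and Lemma 1 is a soft relative of a theorem in [G]. The argument for hypersurfaces in §5.2 is that of [CS], following [EP]. The idea of perturbing a chessboard comes from [SW1].

The only spectral input is Hörmander's local Weyl law, without derivatives. The other cited facts are classical and are stated where they are used.

## 2. The local limit

Let $\sigma$ be the uniform probability measure on $\{\alpha\le|\xi|\le1\}\subset\mathbb R^n$, which is the unit sphere if $\alpha=1$. Let $F$ be the smooth centred stationary Gaussian field with
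$$\mathbb E F(u)F(v)=\int\cos((u-v)\cdot\xi)\,d\sigma(\xi).$$

The local Weyl law ([H1, Theorem 4.4]; see also [CH, §1.2]) says that for fixed $R$, uniformly for $d_g(x,y)\le R/\lambda$,
$$\sum_{t_j\le\lambda}\phi_j(x)\phi_j(y)=(2\pi)^{-n}\int_{|\xi|\le\lambda}\cos(d_g(x,y)\xi_1)\,d\xi+O(\lambda^{n-1}).$$

Let $m_T$ be the number of terms in $f$, and multiply $f$ by $(\operatorname{vol}_gM/m_T)^{1/2}$. **From now on $M$ carries the metric $T^2g$.** Distances, derivatives and volumes $|\cdot|$ refer to this metric, and $T$ is large.

The annulus $T'\le|\xi|\le T$ has volume at least $c(T-T')T^{n-1}$, and $T-T'\to\infty$. So the Weyl law gives $m_T\to\infty$, and the covariance $k$ of $f$ satisfies
$$k(x,y)=\int\cos(d(x,y)\xi_1)\,d\sigma(\xi)+o(1),\tag{1}$$
uniformly for bounded $d(x,y)$. Also, by orthonormality,
$$\text{the mean of }k^2\text{ over }M\times M\text{ equals }1/m_T\to0.\tag{2}$$

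For an orthonormal frame $\theta:\mathbb R^n\to T_xM$, put $f_\theta(u)=f(\exp_x\theta u)$. Let $d\theta$ be the uniform probability measure on the frame bundle. In these normal coordinates the metric tends to the Euclidean one in $C^\infty_{\rm loc}$, uniformly in $\theta$.

**Lemma 1.** (i) *Every moment of every norm $\|f_\theta\|_{C^m(B_R)}$ is bounded uniformly in $\theta$ and large $T$. For any choice of frames, $f_\theta\to F$ in law in $C^\infty(\mathbb R^n)$.*

(ii) *Let $\Phi\ge0$ be a Borel function on $C^\infty(\mathbb R^n)$ that is almost surely continuous at $F$. Suppose $\mathbb E\Phi(f_\theta)^q$ is uniformly bounded for some $q>1$. Then*
$$\int\Phi(f_\theta)\,d\theta\to\mathbb E\Phi(F)\quad\text{in }L^1.$$

*Proof.* (i) The rescaled frequencies are at most $1$, so $\operatorname{Var}\Delta^if(x)\le\operatorname{Var}f(x)\le2$ for all $i$. Interior elliptic estimates and Sobolev embedding bound $\|f_\theta\|_{C^m(B_R)}$ by a constant times a finite sum of norms $\|\Delta^if\|_{L^2(B(x,R+1))}$. Since $\Delta^if$ is Gaussian, the moment bounds follow. They give tightness, and (1) identifies the limit.

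(ii) Take uniform frames $\theta,\theta'$, independent of each other and of $f$. For fixed $u$, the point $\exp_x\theta u$ is uniform on $M$, because the geodesic flow preserves Liouville measure.

Given the frames, the pair $(f_\theta,f_{\theta'})$ is Gaussian. By (2), each of its cross-covariances tends to $0$ in probability. With (1) and bounded convergence, this shows that its finite-dimensional characteristic functions tend to those of two independent copies of $F$. By tightness, the pair converges in law to two such copies.

For bounded $\Phi$ we obtain
$$\mathbb E\Phi(f_\theta)\to\mathbb E\Phi(F),\qquad \mathbb E[\Phi(f_\theta)\Phi(f_{\theta'})]\to(\mathbb E\Phi(F))^2.$$
The left sides are the first two moments of $\int\Phi(f_\theta)\,d\theta$, which therefore converges in $L^2$. In general, replace $\Phi$ by $\min(\Phi,s)$, at an $L^1$ cost of $O(s^{1-q})$, and let $s\to\infty$. ∎

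## 3. One inequality for tiny and long domains

Put
$$H_r(x)=1+\sup_{B(x,r)}\big(|f|+|\nabla f|+|\nabla^2f|\big),\qquad W=\frac{H_6^{\,n}}{(|f|+|\nabla f|^2)^{n/2}}.$$

**Lemma 2.** *There is $c=c(n)>0$ such that, for every nodal domain $D$ and every $x\in D$,*
$$W(x)\ge\frac c{|D|},\qquad \int_{D\cap B(x,3)}W\ge c.\tag{3}$$

*Proof.* We may assume $a=f(x)>0$. Put $p=\nabla f(x)$ and $H=H_3(x)$. Taylor's formula along geodesics gives, for $|u|<3$,
$$|f(\exp_xu)-a-p\cdot u|\le\tfrac12H|u|^2,\qquad|\nabla f(\exp_xu)|\le|p|+H|u|.$$
The set $Q=\{u:a+p\cdot u-\frac12H|u|^2>0\}$ is a ball containing $0$. Its radius $r$ satisfies
$$H^2r^2=|p|^2+2aH\le2H^2.$$
Hence $|u|<2r<3$ on $Q$. Also $|p|\le Hr$ and $a\le Hr^2/2$. So on $U=\exp_xQ$ we have
$$0<f\le5Hr^2,\qquad|\nabla f|\le3Hr,\qquad H_6\ge H\ge1.$$
Thus $x\in U\subset D\cap B(x,3)$, and $W\ge(14r^2)^{-n/2}\ge c/|U|$ on $U$. Both claims follow. ∎

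The weight has a moment above the first:
$$\mathbb E\,W(x)^{1+1/n}\le C\quad\text{uniformly in }x\text{ and large }T.\tag{4}$$
Indeed, by Lemma 1(i), the covariance of the Gaussian vector $(f(x),\nabla f(x))$ tends uniformly to that of $(F(0),\nabla F(0))$, which is diagonal and positive definite. The vector therefore has uniformly bounded density, and
$$\mathbb P\big(|f(x)|+|\nabla f(x)|^2<t\big)\le Ct^{1+n/2}.$$
So $(|f|+|\nabla f|^2)^{-n/2}$ has bounded moments of each order below $1+2/n$. All moments of $H_6$ are bounded, and Hölder's inequality gives (4). The same proofs give (3) and (4) for $F$.

There are two consequences.

*Almost surely $f$ and $F$ have no singular zero.* Near a singular zero $x$ we would have $W(y)\ge c'\,d(x,y)^{-n}$ with $c'>0$. But by (4), $W$ is almost surely locally integrable.

*Long domains are rare.* Let $L_R$ be the number of nodal domains of $f$ of diameter at least $R$. Then
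$$\mathbb E|\Omega|\le C|M|,\qquad\mathbb EL_R\le C|M|/R.\tag{5}$$
Indeed, every domain has $\int_DW\ge c$. A domain of diameter at least $R$ is connected, so it contains points at each of the distances $0,6,12,\ldots<R/2$ from a fixed one of its points. The balls of radius $3$ about these points are disjoint, so $\int_DW\ge cR/12$. Now sum over $D$ and use (4).

## 4. Proof of (a)

### 4.1. Labels

Let $D$ be a bounded nodal domain of a smooth function on $\mathbb R^n$. Its *fill* $\hat D$ is the complement of the unbounded component of $\mathbb R^n\setminus\bar D$. Suppose $\hat D$ contains no singular zero. By the Jordan–Brouwer theorem, $\gamma(D)=\partial\hat D$ is a single nodal component, and the domains in $\hat D$ form a finite tree $\tau(D)$ rooted at $D$. The *label* of $D$ is
$$\ell(D)=\big([\gamma(D)],[\bar D],\tau(D)\big)\in\mathcal L:=\mathcal H\times\mathcal B\times\mathcal T.$$

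On $M$, call $D$ *local* if its diameter is less than a third of the injectivity radius. Define $\hat D$, $\gamma(D)$ and $\ell(D)$ in normal coordinates centred at a point of $D$. The choice of point does not matter, because $M\setminus\hat D$ is the component of $M\setminus\bar D$ of largest diameter. Also, $\hat D$ is the side of $\gamma(D)$ of smaller diameter, so $D\mapsto\gamma(D)$ is injective.

Labels are stable, by the following standard fact.

**Lemma 3.** *Let $h$ be smooth near a compact set $K\subset\mathbb R^n$. Suppose $h\ne0$ on $\partial K$ and $\nabla h\ne0$ on $\Sigma=Z(h)\cap K$. Let $U\subset K$ be an open neighbourhood of $\Sigma$. If $\tilde h$ is smooth and close enough to $h$ in $C^1(K)$, then a diffeomorphism of $\mathbb R^n$ supported in $U$ carries $\Sigma$ onto $Z(\tilde h)\cap K$.*

*Proof.* Take a cutoff $\chi$ equal to $1$ near $\Sigma$ and supported in $U\cap\{\nabla h\neq0\}$. Put $h_t=h+t(\tilde h-h)$ for $0\le t\le1$. If $\tilde h$ is close to $h$, then $\nabla h_t\ne0$ on $\operatorname{supp}\chi$, and $\chi=1$ near $Z(h_t)\cap K$. The flow of the field
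$$-\chi\,(\tilde h-h)\,\nabla h_t/|\nabla h_t|^2$$
then preserves the equation $h_t=0$ in $K$, in both time directions. ∎

For $h\in C^\infty(\mathbb R^n)$, let $D(h)$ be the nodal domain containing $0$, or the empty set if $h(0)=0$. For $A\subset\mathcal L$ define
$$\boxed{\ \nu(A)=\mathbb E\left[\frac{\mathbf 1\{D(F)\text{ is bounded and }\ell(D(F))\in A\}}{|D(F)|}\right].\ }\tag{6}$$
This is a countably additive measure on $\mathcal L$ that depends only on $n$ and $\alpha$. Its mass $\beta=\nu(\mathcal L)$ is finite by (3) and (4). It is positive by §5, which does not use (a). We define $\mu_{\mathcal C},\mu_\Omega,\mu_X$ to be the three marginals of $\nu/\beta$.

### 4.2. Counting domains

Let $N(A)$ be the number of local domains of $f$ with label in $A$.

**Proposition 4.** *For every $A\subset\mathcal L$, $N(A)/|M|\to\nu(A)$ in $L^1$. Also, $|\Omega|/|M|$ and $|\mathcal C|/|M|$ tend to $\beta$ in $L^1$.*

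*Proof.* Put $\rho(h)=\sup\{|u|:u\in D(h)\}$, with $\sup\emptyset=0$. This function is lower semicontinuous, because a path in $D(h)$ survives small perturbations of $h$.

Let $\mathcal U_R$ be the set of $h$ with $0<\rho(h)<R$ and no singular zero in $\bar B_R$. Put
$$\Phi_R(h)=\frac{\mathbf 1\{\ell(D(h))\in A\}}{|D(h)|}\ \text{ on }\mathcal U_R,\qquad\Phi_R=0\ \text{ elsewhere}.$$
Apply Lemma 3 with $K$ a thin neighbourhood of the fill and $U$ arbitrarily thin. It shows that $\mathcal U_R$ is open and that, on $\mathcal U_R$, the label is locally constant and the volume is continuous. Also, $\Phi_R$ vanishes on the open set $\{\rho>R\}$.

So $\Phi_R$ is Borel, and it is almost surely continuous at $F$ whenever $\mathbb P(\rho(F)=R)=0$. This holds for all but countably many $R$. Fix such an $R$.

Let $\theta$ be a frame at a point $x$ of a nodal domain $D$. For large $T$, we have $\Phi_R(f_\theta)\ne0$ exactly when $\bar D\subset B(x,R)$ and $\ell(D)\in A$. In that case
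$$\Phi_R(f_\theta)=(1+o(1))/|D|,$$
where the $o(1)$ comes from the Jacobian of $\exp_x$ and is uniform. By (3) and (4), Lemma 1(ii) applies to $\Phi_R$.

Now split $I=|M|\int\Phi_R(f_\theta)\,d\theta$ according to the domain that contains $x$. A domain of diameter less than $R$ contributes $(1+o(1))\mathbf 1\{\ell(D)\in A\}$. Any other domain contributes between $0$ and $2$. Hence
$$|I-N(A)|\le o(1)|\Omega|+2L_R.$$
Lemma 1(ii) and (5) give
$$\limsup_{T\to\infty}\ \mathbb E\left|\frac{N(A)}{|M|}-\mathbb E\Phi_R(F)\right|\le\frac CR.$$
As $R\to\infty$, $\mathbb E\Phi_R(F)$ increases to $\nu(A)$. This proves the first claim.

The claim for $|\Omega|$ follows from (5), since $0\le|\Omega|-N(\mathcal L)\le L_R$ for large $T$.

Finally, the Mayer–Vietoris sequence
$$H_1(M)\to H_0(Z(f))\to H_0(\{f\ge0\})\oplus H_0(\{f\le0\})\to H_0(M)\to0$$
gives $0\le|\mathcal C|-|\Omega|+1\le b_1(M)$. This proves the claim for $|\mathcal C|$. ∎

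### 4.3. Conclusion

Let $\mu_T$ be one of the three empirical measures, and $\mu$ the corresponding marginal of $\nu/\beta$. Fix a point $a$ of $\mathcal H$, $\mathcal B$ or $\mathcal T$, as appropriate. Let $A$ be the set of labels whose corresponding entry is $a$.

With probability tending to $1$, at least $N(A)$ of the objects counted by $\mu_T$ have type $a$. For domains this is clear. For components it holds because $D\mapsto\gamma(D)$ is injective. For ends, note in addition that $e(\gamma(D))=\tau(D)$ once $|\Omega|>2|\tau(D)|$, and that $|\Omega|\to\infty$ in probability.

Proposition 4 therefore gives $(\mu(a)-\mu_T(a))_+\to0$ in probability. Since $\mu$ has mass $1$ and $\mu_T$ has mass at most $1$,
$$\mathbb E\sup_{E}|\mu_T(E)-\mu(E)|\le\sum_a\mathbb E\,(\mu(a)-\mu_T(a))_+.$$
The right side tends to $0$ by dominated convergence. This proves (a). ∎

## 5. Proof of (b)

If $\nu(A)=0$, then almost surely $F$ has no bounded domain with label in $A$. This follows from stationarity, since every domain contains a rational point. So it suffices to produce each type somewhere, with positive probability.

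### 5.1. The support of $F$

Let $S\subset C^\infty(\mathbb R^n)$ be the support of the law of $F$. Every open set that meets $S$ has positive probability. Being the support of a centred Gaussian measure, $S$ is a closed linear subspace [B, Theorem 3.6.1]. The second part of the next lemma is a form of the Lax–Malgrange theorem.

**Lemma 5.** *If $\alpha<1$, then $S=C^\infty(\mathbb R^n)$. If $\alpha=1$, $K$ is compact with connected complement, and $(\Delta+1)\psi=0$ near $K$, then $\psi$ is a $C^1(K)$ limit of elements of $S$.*

*Proof.* Let $\Lambda$ be a compactly supported distribution that vanishes on $S$. Then $\int|\hat\Lambda|^2d\sigma=\mathbb E\Lambda(F)^2=0$. If $\alpha<1$, the entire function $\hat\Lambda$ vanishes on an open subset of $\mathbb R^n$. So $\Lambda=0$, and the Hahn–Banach theorem gives the claim.

Let $\alpha=1$. By Hahn–Banach it suffices to show that $\Lambda(\psi)=0$ when $\operatorname{supp}\Lambda\subset K$. The function $\hat\Lambda$ vanishes on the unit sphere, and hence on its complexification, the connected complex manifold $\{\zeta\cdot\zeta=1\}$. So $\hat\Lambda/(1-\zeta\cdot\zeta)$ is entire.

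By [H2, Theorem 7.3.2], this implies $\Lambda=(\Delta+1)w$ for a compactly supported distribution $w$. On the connected set $\mathbb R^n\setminus K$, $w$ is analytic and vanishes near infinity. Hence $\operatorname{supp}w\subset K$, and $\Lambda(\psi)=w((\Delta+1)\psi)=0$. ∎

Every element of $\mathcal H$, $\mathcal B$ or $\mathcal T$ occurs for some smooth function without singular zeros; for trees, use nested spheres. So Lemmas 3 and 5 prove (b) when $\alpha<1$.

For the rest of §5 let $\alpha=1$. Then $(\Delta+1)F=0$ almost surely.

### 5.2. Hypersurfaces

Let $\gamma\subset\mathbb R^n$ be a closed connected hypersurface. By polynomial approximation of a defining function and Lemma 3, we may assume that $\gamma$ is real analytic. Dilate it so that the region $G$ it bounds has first Dirichlet eigenvalue $1$.

The first eigenfunction $\psi$ is positive in $G$, and $\nabla\psi\ne0$ on $\gamma$ by Hopf's lemma. By analytic regularity up to the boundary [MN], $\psi$ extends across $\gamma$ as a solution of $(\Delta+1)\psi=0$. A thin closed neighbourhood $K$ of $\bar G$ has connected complement. Lemmas 5 and 3 now give $\mu_{\mathcal C}([\gamma])>0$.

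### 5.3. Trees

**A rotated chessboard.** Write points of $\mathbb R^n$ as $(x,y)\in\mathbb R\times\mathbb R^{n-1}$. Let $J(|y|)$ be the average of $\cos(y\cdot\omega/\sqrt2)$ over $\omega\in S^{n-2}$. This is a normalized Bessel function, and a cosine if $n=2$. Its positive zeros $r_1<r_2<\cdots$ are simple and tend to infinity. The function
$$\psi_0(x,y)=\cos(x/\sqrt2)\,J(|y|)$$
solves $(\Delta+1)\psi_0=0$.

Choose a homeomorphism $s$ of $[0,\infty)$ with $s(r_i)=i-\frac12$, and put $t=x/(\pi\sqrt2)$. Map $\mathbb R^n$ onto the half-plane $\{a\le b\}$ by
$$\Pi(x,y)=(a,b)=\big(t-s(|y|),\ t+s(|y|)\big).$$
Then $\psi_0$ has the same sign as
$$2\cos\pi t\,\cos\pi s=\cos\pi a+\cos\pi b.\tag{7}$$

The fibres of $\Pi$ are single points over the diagonal and $(n-2)$-spheres elsewhere. Paths lift from any starting point, by keeping the direction of $y$ fixed. So the preimage of a path-connected set that meets the diagonal is connected. Let $z_i$ be the point over $(i,i)$.

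**The diagram.** Let $\tau$ be a tree with $m$ vertices and root $o$. Write $v'$ for the parent of $v$. Give each vertex an integer interval $I_v=[p_v,q_v]$ whose length is twice the size of its subtree. Do this so that $I_o=[0,2m]$ and the intervals of the children of $v$, if any, tile $[p_v+1,q_v-1]$. For example, a root with two leaves gives $[0,6]$, $[1,3]$, $[3,5]$.

The two endpoints of $I_v$ have the same parity, and this parity flips from parent to child. Two intervals have overlapping interiors only if one vertex descends from the other.

Call $I_v\times\{q_v\}$ the *roof* of $v$, and $\{p_v\}\times I_v$ its *wall*. Call an integer point $(j,k)$ of the triangle $\triangle=\{0\le a\le b\le2m\}$ *even* or *odd* according to the parity of $j+k$.

Centred at each odd point, draw a segment of length $2$, called a *link*. **The link is horizontal if the point lies on a roof, and vertical otherwise.** Each link joins two even points of $\triangle$. The diagram has two properties.

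*Roofs and walls are unions of links.* This is clear for roofs. For walls, note that an odd point $(j,k)$ on the roof of $w$ has $j$ interior to $I_w$. If this point were also on the wall of $v$, then $w$ would be a proper ancestor of $v$. That would give $k=q_w>q_v$, which is impossible.

*Every even point is joined by links to the diagonal.* Move down along vertical links. Either we reach the diagonal, or we stop one unit above the roof of some $w\ne o$. In the second case, move up instead. The next roof on this vertical line is that of $w'$, and by parity we meet it at an even point. Follow that roof to the diagonal.

**Prescribing signs.** The *core* of an even point $(j,k)$ is the set $\{|a-j|+|b-k|\le1-\delta\}$. Give this core, and the links ending at $(j,k)$, the sign $(-1)^j$. Let $Y$ be the preimage under $\Pi$ of all cores and links. It is compact.

By the Faber–Krahn inequality, a bounded nodal domain of $F$ has volume at least some $v_0(n)>0$. As $\delta\downarrow0$, the set $\Pi^{-1}(\triangle)\setminus Y$ decreases to a subset of the null set $Z(\psi_0)$. Fix $\delta\in(0,1)$ so that
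$$|\Pi^{-1}(\triangle)\setminus Y|<v_0.\tag{8}$$

By (7), $\psi_0$ has the prescribed signs on $Y$, except that it vanishes over the odd points. The fibres over these points are finitely many disjoint spheres of codimension $2$, so their union has connected complement. Each lies in a hyperplane $x=x_0$. Apply Lemma 5 to the function equal to $\pm\cos(x-x_0)$ near each fibre. This gives $\psi_1\in S$ whose sign on each such fibre is that of the corresponding link.

By compactness, $\psi_0+\varepsilon\psi_1$ has the prescribed strict signs on all of $Y$ for small $\varepsilon>0$. Lemma 5 also approximates $\psi_0$ by elements of $S$ on a ball containing $Y$. Hence, with positive probability, **$F$ has the prescribed signs on $Y$**. We show that these signs force the tree $\tau$.

**Reading off the tree.** Let $Q_v=\Pi^{-1}\{p_v<a\le b<q_v\}$. This is a bounded open set. Its boundary lies in the connected set $\Gamma_v$, the preimage of the wall and roof of $v$.

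Let $D_v$ be the nodal domain of $F$ containing $z_{p_v+1}$. Give the root a formal parent $o'$, and let $D_{o'}$ be the domain containing $\Gamma_o$.

1. *We have $\Gamma_v\subset D_{v'}$ and $\bar D_v\subset Q_v$.* The sets $\Gamma_v$ of the children of a vertex $w$ form a connected chain starting at $z_{p_w+1}$, which gives the first inclusion. The second holds because $F$ has opposite signs on $\Gamma_v$ and at $z_{p_v+1}\in Q_v$.

2. *These domains are distinct.* If $D_w=D_v$, then $z_{p_w+1}\in Q_v$, so $p_w\ge p_v$. By symmetry $p_w=p_v$, which forces $w=v$. Also, $D_{o'}$ differs from the others because it is not contained in $Q_o$.

3. *A domain $D\ne D_{v'}$ that meets $Q_v$ equals $D_w$ for some $w$ in the subtree of $v$.* Such a domain misses $\Gamma_v$, so it lies in $Q_v$. By (8) it meets $Y$. Every even point is joined to the diagonal, so $D$ contains some $z_i$, necessarily with $p_v<i<q_v$. Let $I_w\subset I_v$ be the smallest interval having $i$ in its interior. Then $i$ is $p_w+1$ or an endpoint of the interval of a child of $w$. In both cases $D=D_w$.

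By step 1, every neighbour of $D_v$ in the nesting graph meets $Q_v$. By step 3, it corresponds to the parent of $v$ or to a descendant of $v$. Applying this at both ends of an edge shows that every edge at $D_v$ joins a vertex to its parent.

All the edges $D_vD_{v'}$ are present, because the nesting graph of $F$ is connected. None is repeated, by the Jordan–Brouwer theorem. So $\bigcup_{v\in\tau}\bar D_v$ is a compact region bounded by one nodal component. It is the fill of $D_o$, and $\tau(D_o)=\tau$. Hence $\mu_X(\tau)>0$.

Finally, let $n=2$. The type of $\bar D$ is then determined by its number of boundary components, which is one more than the number of children of the root of $\tau(D)$. So $\mu_\Omega$ charges every point of $\mathcal B$. This proves (b). ∎

## 6. Proof of (c)

Each nodal component borders exactly two domains. So the mean number of boundary components under $\mu_{\Omega(f)}$ is $2|\mathcal C|/|\Omega|$, which tends to $2$ in probability. By (a) and Fatou's lemma, the mean under $\mu_\Omega$ is at most $2$.

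For the Betti numbers, consider $(F,\partial_2F,\dots,\partial_nF)$. This is a smooth stationary Gaussian map $\mathbb R^n\to\mathbb R^n$ with nondegenerate one-point law. By the Kac–Rice theorem [AW, Theorem 6.2 and Proposition 6.5], its zeros are almost surely nondegenerate, and their expected number in a ball $B$ is $\kappa|B|$ with $\kappa<\infty$.

These zeros are the critical points of the first coordinate restricted to $Z(F)$, which is therefore a Morse function. By the Morse inequalities, a compact component $\gamma$ contains at least $b(\gamma)$ of them, where $b$ is the total Betti number.

Write $D_x$ for the nodal domain of $F$ containing $x$. By stationarity,
$$|B_R|\ \mathbb E\left[\frac{b(\gamma(D_0))}{|D_0|};\ \bar D_0\subset B_R\right]
=\mathbb E\int_{B_R}\frac{b(\gamma(D_x))}{|D_x|}\,\mathbf 1\{\bar D_x\subset B(x,R)\}\,dx
\le\mathbb E\sum_{\gamma\subset B_{2R}}b(\gamma)\le\kappa|B_{2R}|.$$
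Dividing by $|B_R|$ and letting $R\to\infty$ gives $\int b\,d\mu_{\mathcal C}\le2^n\kappa/\beta$. In particular, the mean genus is finite when $n=3$. ∎
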